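# Local Integrals of Motion to All Orders in the Interacting Aubry–André Chain

Claude

*Autonomous unpublished manuscript*

## Abstract

**Local integrals of motion (LIOMs) of the interacting Aubry–André chain have so far been obtained numerically. Here we construct them rigorously, to all orders in the interaction, in the infinite chain and throughout the single-particle localized phase $W>2J$. The result holds for every Diophantine frequency, including all metallic means, and for almost every phase. Local memory therefore survives, at any density and temperature, for longer than any inverse power of the interaction strength. We also determine the fingerprint of the potential. At leading order, the typical interaction between LIOMs at a Fibonacci-type distance $q$ scales as $(2J/W)^{2q}/q$, while at neighbouring distances it is at least of order $(2J/W)^{2q}$. Finally, we show that the quartic LIOM weight, previously used to place a transition at $W/J\approx2.4$, is finite for all $W>2J$.**

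## 1 Introduction

Anderson localization [1] is believed to survive weak interactions in one dimension [2]. The resulting many-body localized (MBL) phase is described by an extensive set of LIOMs [3], which can be sought as power series in the interaction [4]. For random chains there are now rigorous results, some of them conditional on level statistics [5–7]. They use independent random variables to control the energy denominators.

The quasiperiodic potentials used in experiments [8] offer only one variable, the phase, and much less is known. Mastropietro proved localization in the ground state at strong potential [9]. At high energy, Žnidarič and Ljubotina argued that arbitrarily weak interactions restore diffusion in part of the localized phase [10], and recent numerical work reports long-range resonances and slow transport [11].

Two works are closest to ours. Thomson and Schiró [12] computed LIOMs with truncated flow equations on up to 64 sites. At Fibonacci distances they found peaks in the LIOM profiles but dips in the LIOM interactions, a contrast they left unexplained, and they estimated a transition at $W/J\approx2.4$. Jiang, Surace and Motrunich [13] evaluated the first-order correction to the LIOMs numerically and found it well behaved for at least a finite fraction of them. They expected stability to all orders at sufficiently strong potential, and left open whether an instability appears at higher order when the potential is weak.

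In this work we treat these questions analytically. The advances over Refs. [12,13] are the following:

- Every LIOM is finite and exponentially localized at every order, for all $W>2J$. Any instability must lie beyond all orders.
- The dips obey a sharp asymptotic law, and occur along an explicit family of distances.
- The quadratic part of a LIOM is given by an exact product formula, which accounts for the peaks.

The normal-form scheme that we use is standard. It has given long-time bounds near the limit of zero hopping [14], and for a classical random chain away from that limit [15]. The new ingredient is a bound on many-body denominators that needs no randomness, no small hopping and no variation of the frequency. We do not prove that the series converges, so we do not prove MBL at fixed interaction strength.

## 2 Model

We consider spinless fermions on $\mathbb Z$ with $H=H_0+\Delta_0V$, where

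$$H_0=\sum_j\Big[W\cos2\pi(\theta+j\alpha)\,n_j+J(c_j^\dagger c_{j+1}+\text{h.c.})\Big],\qquad V=\sum_jn_jn_{j+1}.\tag{1}$$

We set $J=1$ and assume $\lambda=W/2>1$. For real $y$, $\|y\|$ is the distance to $\mathbb Z$. The frequency is *Diophantine*: $\|m\alpha\|\ge c|m|^{-\tau}$ for $m\neq0$. It is of *bounded type* if $\tau=1$, as for the golden, silver and bronze ratios. Probabilities refer to uniform $\theta\in\mathbb R/\mathbb Z$. Positive constants $c,C$ may change from line to line.

Let $h_\theta$ be the single-particle Hamiltonian and $N(E)$ its integrated density of states. We use four known facts.

- **(F1)** For almost every $\theta$, $h_\theta$ has an orthonormal eigenbasis $\varphi_s$. For each $\gamma<\ln\lambda$, $\int\sum_s|\varphi_s(0)\varphi_s(j)|\,d\theta\le Ce^{-\gamma|j|}$ [16].
- **(F2)** The function $g(E)=\int\ln|E-E'|\,dN(E')-\ln\lambda$ vanishes on the spectrum. The dual chain, with hopping $\lambda$ and potential amplitude 2, has the same $N$ [17].
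- **(F3)** $N$ is Hölder continuous with some exponent $\kappa>0$ [18].
- **(F4)** The spectral gaps $G_m$ are labelled by $N\equiv m\alpha \pmod 1$, $m\ne0$, and $0<|G_m|\le Ce^{-c|m|}$ [19].

## 3 Method

### 3.1 What the Truncated Flow Computes

Ref. [12] keeps the quadratic and quartic parts of the Hamiltonian and of the generator $\eta$, with vacuum normal ordering:

$$\frac{dH^{(2)}}{dl}=[\eta^{(2)},H^{(2)}],\qquad\frac{dH^{(4)}}{dl}=[\eta^{(4)},H^{(2)}]+[\eta^{(2)},H^{(4)}].$$

Here $\eta^{(2)}$ depends only on $H^{(2)}$, and $\eta^{(4)}$ is linear in $H^{(4)}$. Both quartic tensors are therefore exactly proportional to $\Delta_0$, and the flow is a unitary transform taken modulo $\Delta_0^2$. In a finite chain with distinct pair energies, a converged flow returns first-order perturbation theory, up to the labelling of orbitals. The quantities of Ref. [12] thus correspond to the first-order terms below.

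### 3.2 Orbitals

Define $\mathcal E(\theta)$ by $N(\mathcal E(\theta))=1-2\|\theta\|$. This determines it whenever $2\theta\notin\mathbb Z\alpha+\mathbb Z$.

**Lemma 1.** *For almost every $\theta$, $\mathcal E(\theta)$ is an eigenvalue of $h_\theta$, with a real normalized eigenfunction $\psi_\theta$. The orbitals $\varphi_x(j)=\psi_{\theta+x\alpha}(j-x)$, $x\in\mathbb Z$, form an eigenbasis with energies $E_x=\mathcal E(\theta+x\alpha)$. For all $\gamma<\ln\lambda$ and $\varepsilon>0$,*

$$|\varphi_x(j)|\le C(\theta,\gamma,\varepsilon)\,e^{\varepsilon|x|-\gamma|j-x|}.\tag{2}$$

This labelling is familiar from Aubry duality [20]. Appendix A derives it in the form stated. We choose signs measurably, with $\psi_{-\theta}(j)=\psi_\theta(-j)$. Writing $a_x=\sum_j\varphi_x(j)c_j$ and $\nu_x=a_x^\dagger a_x$, we have $H_0=\sum_xE_x\nu_x$.

### 3.3 Energy Denominators

**Proposition 2.** *For each $n\ge1$ there is $p<\infty$ such that, for almost every $\theta$,*

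$$\Big|\sum_{i=1}^n\sigma_iE_{x_i}\Big|\ge c(\theta,n)\exp\Big[-\ln^p\big(2+\max_i|x_i|\big)\Big]\tag{3}$$

*for all distinct $x_1,\dots,x_n$ and all signs $\sigma_i=\pm1$.*

The proof is in Appendix B. The function $\mathcal E$ extends to complex phases, where its singularities are branch points at which two levels exchange labels. We bound the sum from below far from the real axis, and then carry the bound down to real phases. Exchanging labels turns one sum of the form (3) into another, so we treat all such sums together.

## 4 Results

### 4.1 LIOMs to All Orders

**Theorem 3.** *Let $\alpha$ be Diophantine and $W>2J$. For almost every $\theta$ there are bounded Hermitian operators $\tilde n_x^{(k)}$, $x\in\mathbb Z$, $k\ge0$, with $\tilde n_x^{(0)}=\nu_x$ and the following properties.*

*(a) $\tilde n_x^{(k)}$ contains at most $(k+1)$-body terms. For each $\gamma<\ln\lambda$ and all $R$, it is within $Ce^{-\gamma R}$ in norm of an operator supported on $[x-R,x+R]$.*

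*(b) As formal power series, $\tilde n_x=\sum_k\Delta_0^k\tilde n_x^{(k)}$ are commuting projectors, and*

$$H=\sum_xE_x\tilde n_x+\sum_{x<y}\tilde\Delta_{xy}\tilde n_x\tilde n_y+\sum_{x<y<z}\tilde\Delta_{xyz}\tilde n_x\tilde n_y\tilde n_z+\cdots.\tag{4}$$

*(c) For every $K\ge1$, all $|\Delta_0|\le1$ and all times $t$,*

$$\Big\|\Big[H,\sum_{k\le K}\Delta_0^k\tilde n_x^{(k)}\Big]\Big\|\le C|\Delta_0|^{K+1},\qquad\|\nu_x(t)-\nu_x\|\le C\big(|\Delta_0|+|\Delta_0|^{K+1}|t|\big).$$

*(d) The particle current $\mathcal J$ through the bond $(x,x+1)$ satisfies $\|\int_0^t\mathcal J(t')\,dt'\|\le C(1+|\Delta_0|^{K+1}|t|)$.*

*The constants depend on the order and on $\theta+x\alpha$, but not on $\Delta_0$, $R$ or $t$.*

These are operator-norm bounds, so they hold in every state. By the ergodic theorem, at each order a single constant serves all sites except an arbitrarily small fraction.

*Proof.* The construction is translation covariant, so we take $x=0$. Consider sums $A=\sum A(X,Y)\,a_X^\dagger a_Y$ of normal-ordered monomials, where $X,Y\subset\mathbb Z$ and $|X|=|Y|\geq 1$ is bounded. Let $\rho$ be the largest modulus of an index, $d=\operatorname{diam}(X\cup Y)$ and $d_0=\operatorname{diam}(X\cup Y\cup\{0\})$. Call $A$ *extensive* if

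$$|A(X,Y)|\le C_\varepsilon\, e^{\varepsilon\rho}\lambda^{-d}\quad\text{for every }\varepsilon>0,$$

and *local* if this holds with $d_0$ in place of $d$. Since $d\le2\rho$, Eq. (2) shows that $V$ is extensive, as is $H_0$. We need three properties.

First, a commutator of extensive sums is extensive, and it is local if either sum is local. Uncontracted terms cancel, so each remaining term has a nonempty set $Z$ of contracted indices. The two diameters then add up to at least $D=\operatorname{diam}(X\cup Y\cup Z)$. All indices have modulus at most $\rho+D$, and there are polynomially many $Z$ for each $D$. The resulting coefficient is at most

$$C\sum_{D\ge d}(1+D)^Ce^{2\varepsilon(\rho+D)}\lambda^{-D}\le Ce^{8\varepsilon\rho}\lambda^{-d}.$$

Adjoining the index 0 gives the local case. It also shows that products of local sums are local.

Second, both classes are preserved on dividing the coefficients with $X\ne Y$ by $\sum_{x\in X}E_x-\sum_{y\in Y}E_y$. After common indices cancel, Proposition 2 bounds the inverse of this denominator by $C_\varepsilon e^{\varepsilon\rho}$.

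Third, a local sum converges in norm and has the approximation property in (a). To see this, discard the monomials with $\rho>R$ and restrict the other orbitals to $[-R,R]$ using (2). Moreover $\|[H,a_x]\|\le C\|\varphi_x\|_{\ell^1}\le Ce^{\varepsilon|x|}$. Local sums therefore lie in the domain of the closed generator of the dynamics, which acts on them term by term.

Now put $S=\sum_{k\ge1}\Delta_0^kS_k$. The coefficient of $\Delta_0^k$ in $e^{\operatorname{ad}S}H$ is $[S_k,H_0]+R_k$. Here $R_1=V$, and $R_k$ is a finite sum of nested commutators of $H_0,V,S_1,\dots,S_{k-1}$. Define

$$S_k(X,Y)=\frac{R_k(X,Y)}{\sum_{x\in X}E_x-\sum_{y\in Y}E_y}\quad(X\ne Y),\qquad S_k(X,X)=0.$$

By induction $S_k$ is extensive, anti-Hermitian and at most $(k+1)$-body. At each order, $e^{\operatorname{ad}S}H$ is then a sum of products of the $\nu_x$.

Set $\tilde n_x=e^{-\operatorname{ad}S}\nu_x$. Its coefficients are local, which gives (a). Since $\operatorname{ad}S$ is a derivation, (b) follows. In particular $[H_0,\tilde n_0^{(k)}]+[V,\tilde n_0^{(k-1)}]=0$. The commutator in (c) therefore equals $\Delta_0^{K+1}[V,\tilde n_0^{(K)}]$, which is local. Integration in time gives the second bound in (c).

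For (d), let $Q=\sum_{x>0}\nu_x$. If $A$ is extensive then $[A,Q]$ is local, because only monomials straddling the origin contribute, and these have $d=d_0$. By (2), $\sum_{j>0}n_j-Q$ is also local. Let $\tilde Q$ be $e^{-\operatorname{ad}S}Q$ truncated at order $K$. Then $B=\sum_{j>0}n_j-\tilde Q$ is local, and as in (c), $\mathcal J=i[H,B]+O(|\Delta_0|^{K+1})$ in norm. Integration gives (d). ∎

### 4.2 LIOM Interactions

Write $\tilde\Delta_{0r}=\Delta_0\tilde\Delta_r^{(1)}+O(\Delta_0^2)$. The diagonal part of $V$ gives

$$\tilde\Delta^{(1)}_r=\sum_jw(j)^2,\qquad w(j)=\varphi_0(j)\varphi_r(j+1)-\varphi_0(j+1)\varphi_r(j).\tag{5}$$

The eigenvalue equations imply $w(j)-w(j-1)=(E_r-E_0)\varphi_0(j)\varphi_r(j)$, and so

$$w(j)=(E_r-E_0)\sum_{l\le j}\varphi_0(l)\varphi_r(l).\tag{6}$$

The direct and exchange terms thus combine into an expression proportional to the squared detuning. A small detuning suppresses the interaction, even where it enhances the overlap.

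We call a sequence of integers $q\to\infty$ *resonant* if $q\|q\alpha\|$ stays bounded. We write $A_q\lesssim B_q$ if $A_q/B_q$ is bounded in probability as $q\to\infty$, and $A_q\asymp B_q$ if this holds in both directions. Bounds of this kind apply in particular to medians.

**Theorem 4.** *Let $\alpha$ be of bounded type and $W>2J$. Along any resonant sequence, and for each fixed integer $i\ne0$,*

$$\tilde\Delta_q^{(1)}\asymp\frac{\lambda^{-2q}}q,\qquad\tilde\Delta^{(1)}_{q+i}\gtrsim\lambda^{-2q}.\tag{7}$$

The proof is in Appendix D. The dips deepen at least linearly with distance, however close $W$ is to $2J$.

For a metallic mean, $\alpha=1/\phi$ with $\phi^2=m\phi+1$. *Every* positive integer solution of $q_{k+1}=mq_k+q_{k-1}$ is then resonant, since $q_{k+1}-\phi q_k=(-1/\phi)^k(q_1-\phi q_0)$. Examples are:

| Ratio | Convergent denominators | Further resonant sequences |
|---|---|---|
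| Golden | 3, 5, 8, 13, … | 4, 7, 11, 18, … |
| Silver | 2, 5, 12, 29, … | 3, 7, 17, 41, … |
| Bronze | 3, 10, 33, … | 4, 13, 43, … and 7, 23, 76, … |

The second silver sequence consists of the half Pell–Lucas numbers, at which Ref. [12] saw additional dips. The further bronze sequences are natural candidates for the dips left unidentified there, although (7) is asymptotic and does not fix their depth at short distances.

### 4.3 Real-Space Support of LIOMs

The coefficient of $n_j$ in the quadratic part of $\tilde n_0$ is $\psi_\theta(j)^2$. Define

$$T_j(\theta)=\prod_{l=1}^j4\lambda\sin(\pi l\alpha)\sin\pi(2\theta+l\alpha).$$

**Theorem 5.** *Let $\alpha$ be of bounded type and $W>2J$. For almost every $\theta$ there is a function*

$$v_\theta(y)=b_0+\sum_\pm\sum_{k\ge1}b_{\pm,k}\cot\pi(y\mp\theta+k\alpha),\qquad|b_{\pm,k}|\le C(\theta)\lambda^{-k},$$

*such that*

$$\psi_\theta(j)=\frac{v_\theta(\theta+j\alpha)}{T_j(\theta)}\qquad(j\ge0).\tag{8}$$

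*Along any resonant sequence, $|T_q|\asymp\lambda^q$, and $T_q\,\psi_\theta(q+j)\to\psi_\theta(j)$ almost surely for each fixed $j\in\mathbb Z$.*

Each peak is therefore asymptotically a rescaled copy of the centre of the LIOM. The proof is in Appendices C and D.

The sine product is the strong-coupling form which Ketoja and Satija argued to be universal in the localized phase [21]. Jitomirskaya and Liu determined these eigenfunctions up to factors $e^{o(j)}$ [22]. That precision cannot resolve the factor $1/q$ in (7), which is why we need an exact formula.

## 5 Consequences for the Delocalization Transition

Ref. [12] located a transition from the relative weights $f_2$ and $f_4$ of the quadratic and quartic terms of a LIOM. The quadratic coefficients form a rank-one projector and have total weight 1. By Section 3.1,

$$f_4/f_2=\Delta_0^2\,Y(W,\theta),$$

where $Y$ is the sum of the squared antisymmetrized coefficients of $\tilde n_0^{(1)}$. The location of any divergence of this ratio is therefore independent of $\Delta_0$.

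In the infinite chain, the proof of Theorem 3 gives $Y<\infty$ almost surely for every $W>2J$. The truncated LIOMs thus remain normalizable and exponentially localized on both sides of $W/J=2.4$. This suggests that the reported data collapse describes a crossover, although we have not proved that open-chain values of $Y$ converge to the infinite-chain value.

A true transition at fixed $\Delta_0$ remains possible, as does the instability proposed in Ref. [10]. Theorem 3 constrains both. At any fixed $W>2J$, the relaxation time of $\nu_x$ grows faster than every power of $1/|\Delta_0|$, and the current in any stationary state vanishes faster than every power of $\Delta_0$.

## 6 Conclusion

We have constructed the LIOMs of the interacting Aubry–André chain to all orders for every $W>2J$, with the single-particle decay rate at each order. We have also derived the peaks in their profiles and the dips in their leading-order interactions.

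Our constants are not explicit, so the dynamical bounds make no numerical prediction at a given interaction strength. The main open problem is to control their growth with the order, and to treat the exceptional sites where they are large. It would also be interesting to know whether the law (7) persists beyond first order.

## Appendix A: Proof of Lemma 1

**Labels.** Let $2\theta\notin\mathbb Z\alpha+\mathbb Z$, and let $\psi$ be a real, normalized, exponentially decaying eigenfunction with energy $E$. Put $u(y)=\sum_j\psi(j)e^{2\pi ijy}$. Then $f_k=e^{2\pi ik\theta}u(y+k\alpha)$ solves the dual eigenvalue equation. Its Wronskian is invariant under $y\to y+\alpha$, and so equals its average:

$$\operatorname{Im}\big[e^{2\pi i\theta}u(y+\alpha)\overline{u(y)}\big]=\sum_j\psi(j)^2\sin2\pi(\theta+j\alpha)=:d.\tag{A1}$$

If $d=0$, then $u/\bar u$ is an eigenfunction of the rotation with eigenvalue $e^{-4\pi i\theta}$, contrary to the choice of $\theta$. So $d\neq0$ and $u$ has no zeros. Let $x$ be its winding number.

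The arguments of $f_{k+1}/f_k$ all lie in $(0,\pi)$ or all in $(-\pi,0)$. Their mean is $2\pi(\theta+x\alpha)$ modulo $2\pi$. By Sturm oscillation and (F2), it is also $\pm\pi(1-N(E))$. Hence $E=\mathcal E(\theta+x\alpha)$.

These values are distinct for distinct $x$, and eigenvalues are simple. Set $\psi_\theta=0$ if $\mathcal E(\theta)$ is not an eigenvalue. Completeness gives $\sum_x\psi_{\theta+x\alpha}(-x)^2=1$. Integration over $\theta$ gives $\int\|\psi_\theta\|_2^2\,d\theta=1$, so $\psi_\theta\ne0$ almost everywhere. Its winding number is zero.

**Centres.** By (F1), $B(\theta)=\sum_{j,l}|\psi_\theta(j)\psi_\theta(l)|e^{\gamma|j-l|}$ is integrable. Let $k$ maximize $|\psi_\theta|$. Since $\|\psi_\theta\|_1\le B^{1/2}$, we have $|\psi_\theta(k)|\ge B^{-1/2}$. Together with (A1), this gives

$$\sum_j|\psi_\theta(j)|e^{\gamma|j-k|}\le B^{3/2},\qquad\inf|u|\ge|d|B^{-1/2}.$$

If $e^{\gamma R}>B^2/|d|$, dropping the terms with $|j-k|>R$ does not change the winding number of $u$. The truncated sum has winding number in $[k-R,k+R]$, so $|k|\le R$. Therefore

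$$|\psi_\theta(j)|\le CB^{7/2}|d|^{-1}e^{-\gamma|j|}.\tag{A2}$$

**Size of $d$.** The Hellmann–Feynman formula $\mathcal E'=-4\pi\lambda d$ holds almost everywhere. Indeed $\mathcal E$ is piecewise monotone, and the difference quotient can be taken along a set on which $\psi_\theta$ is continuous, by Lusin's theorem. Thus $1/|d|=2\pi\lambda N'(\mathcal E(\theta))$.

By (F2), $dN$ is the equilibrium measure of the spectrum, so [23]

$$\int\frac{dN(E')}{z-E'}=\frac1{\sqrt{z^2-E_*^2}}\prod_m\frac{z-e_m}{\sqrt{(z-e_m^-)(z-e_m^+)}}.$$

Here $\pm E_*$ are the ends of the spectrum and $e_m\in G_m=(e_m^-,e_m^+)$. Let $\delta\le1/2$. Suppose $E$ is at distance at least $\delta$ from $\pm E_*$ and at least $\delta e^{-c|m|/2}$ from each $G_m$. Letting $z\to E+i0$ gives, wherever $N'$ exists,

$$N'(E)\le C\delta^{-1}\prod_m\big(1+C\delta^{-1}e^{-c|m|/2}\big)^{1/2}\le e^{C\ln^2\delta}.$$

By (F3), the excluded energies correspond to phases of measure at most $C\delta^\kappa$. Apply this at $\theta+x\alpha$ with $\delta=(2+|x|)^{-2/\kappa}$, and apply Markov's inequality to $B$. By the Borel–Cantelli lemma, the prefactor in (A2) at $\theta+x\alpha$ is at most $C(\theta)e^{C\ln^2(2+|x|)}$. This implies (2). ∎

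## Appendix B: Proof of Proposition 2

Constants here depend only on $n,\alpha,\lambda$.

### B.1 Complex Phases

By (F2) and the theory of comb maps [23], the function

$$\Theta(E)=\frac i{2\pi}\Big[\int\log(E-E')\,dN(E')-\ln\lambda\Big]$$

maps the upper half-plane conformally onto $\{-\frac12<\operatorname{Re}z<0,\ \operatorname{Im}z>0\}$ with one vertical slit removed for each gap. The slit for $G_m$ stands at a point $t$ with $2t\equiv m\alpha$. Its height is $\max_{G_m}g\le Ce^{-c|m|}$, by (F3) and (F4).

Extend the inverse map by $\mathcal E(z+1)=\mathcal E(-z)=\mathcal E(z)$ and $\mathcal E(\bar z)=\overline{\mathcal E(z)}$. It is bounded on horizontal strips and holomorphic off the real axis and the slits. It is real on both sides of each slit and has a square-root singularity at each tip. Its vertical limits at almost every real point are the values defined in Section 3.2.

Put $\mathcal E_x(z)=\mathcal E(z+x\alpha)$. For $x'\ne x$, the functions $\mathcal E_x$ and $\mathcal E_{x'}$ share slits on the lines $2\operatorname{Re}z+(x+x')\alpha\in\mathbb Z$. We call $m=|x-x'|$ the *order* of such a slit. Its length is at most $Ce^{-cm}$. Since $\mathcal E(-\bar z)=\overline{\mathcal E(z)}$ and the boundary values are real, the two functions are exchanged across it.

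Let $\mathcal F_X$ be the set of functions $F=K_0^{-1}\sum_{i=1}^n\sigma_i\mathcal E_{x_i}$ with distinct labels $|x_i|\le X$, where $X\ge2$. Let $h_*>0$ be the greatest slit height and $s_0=h_*+1$. The constant $K_0$ is chosen so that $|F|\le1$ for $|\operatorname{Im}z|\le3s_0$.

**Removing slits.** Take a region of width less than $cM_0^{-\tau}$, with $c$ small. By the Diophantine condition, two slits of $\mathcal E_x$ meeting it have partners $x'$ differing by more than $2M_0$. The slits of order at most $M_0$ that meet the region therefore group the labels into disjoint pairs.

Let $\mathcal G$ be the group generated by exchanging those pairs that contain a label of $F$. It has at most $2^n$ elements. Define

$$\Phi=\prod_{\pi\in\mathcal G}\pi F.\tag{B1}$$

Each factor lies in $\mathcal F_{X+M_0}$, and $|\Phi|\le|F|$. Crossing a slit of order at most $M_0$ permutes the factors. Off the real axis, $\Phi$ is therefore holomorphic in the region except on slits of higher order, which belong to at most $2n$ labels.

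### B.2 Above the Slits

For $\operatorname{Im}z>h_*$ write $\mathcal E(z)=\sum_{k\ge-1}\epsilon_ke^{2\pi ikz}$. For real $y_1,\dots,y_n$ put $\zeta_j=e^{2\pi iy_j}$. The Fourier coefficients of $\sum_j\sigma_j\mathcal E(z+y_j)$ are $P_k(\zeta)=\epsilon_k\sum_j\sigma_j\zeta_j^k$.

We claim that if all $P_k$ vanish, then $\zeta_j^2=\zeta_l^2$ for some $j\ne l$. Among the finitely many tallest slits, take one standing at $2t\equiv m_*\alpha$ with $m_*$ maximal. The singularity of the $j$th term at its tip must be cancelled by a singularity of another term $l$ at the same height. Hence $2(y_l-y_j)\equiv(m-m_*)\alpha$ for some $m\le m_*$. Follow $j\mapsto l$ until it closes into a cycle, and add these relations. Since $\alpha$ is irrational, $m=m_*$ all along the cycle. This proves the claim.

By Hilbert's basis theorem, finitely many $P_k$ have the same common zeros as the whole family. The Łojasiewicz inequality on the torus [24] then gives

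$$\sum_{k\le k_0}|P_k(\zeta)|^2\ge c\prod_{j<l}|\zeta_j^2-\zeta_l^2|^C.$$

For $y_j=x_j\alpha$, the right side is at least $X^{-C}$. So each $F\in\mathcal F_X$ has modulus at least $X^{-C}$ somewhere at height $s_0+1$. The function $e^{2\pi iz}F$ is holomorphic in the variable $e^{2\pi iz}$, and subharmonicity of its logarithm gives

$$\int_0^1-\ln|F(t+is_0)|\,dt\le C\ln X.\tag{B2}$$

### B.3 Descending Towards the Real Axis

Let $\Lambda(s,X)$ be the supremum of the mean of $-\ln|F|$ over $I+is$, where $F\in\mathcal F_X$ and $I$ is an interval of length $c_0s$. Let $3I$ be the concentric interval of triple length.

Slits meeting a neighbourhood of the rectangle $3I\times[s/2,2s]$ have order at most $M_0=C\ln(2+1/s)$. For a small fixed $c_0$, the construction (B1) applies for all $s\le s_0$. Then $-\ln|\Phi|$ is nonnegative and superharmonic on the rectangle.

Seen from any point of $I+is$, harmonic measure has density at least $c/|I|$ on $I+is/2$. The constant does not depend on $s$, by scaling. Consequently

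$$\Lambda(s/2,X)\le C2^n\Lambda(s,X+M_0).$$

After $k$ steps the range of labels has grown by $O(k^2)$. Starting from (B2), we obtain a constant $b$ such that

$$\Lambda(s,X)\le Cs^{-b}\ln X\qquad(s=2^{-k}s_0).\tag{B3}$$

### B.4 Reaching the Real Axis

Let $L$ be large and $X\le e^L$. Choose $s=2^{-k}s_0$ within a factor 2 of $L^{-2\tau}$, and put $\ell=L^{2\tau b+3}$. We show that on any real interval of length $s$, the set where $|F|\le e^{-\ell}$ has measure at most $se^{-L}$.

Suppose this fails for an interval centred at $t_0$. Form $\Phi$ on the disc of radius $4s$ about $t_0$, with $M_0=cL^2$. Denote the remaining slits by $S$, with centres $t_S$ and orders $m_S>M_0$. The spacing of partners noted in B.1 gives

$$\sum_{m_S\le M}\frac1{m_S}\le\frac{C\ln M}{L^2}.\tag{B4}$$

Apply Stokes' formula in $|\operatorname{Im}z|>\eta$ and let $\eta\to0$. The contributions of the real axis cancel, because $\Phi$ is bounded and its two vertical limits agree almost everywhere. Thus $\bar\partial\Phi$ is a sum of measures on the slits, of mass at most $Ce^{-cm_S}$ on $S$.

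Let $\mathcal C_S$ be their Cauchy transforms. Then $\Phi_0=\Phi-\sum_S\mathcal C_S$ is holomorphic and has $L^1$ norm $O(s^2)$. It is therefore bounded by a constant on the disc $D$ of radius $2s$.

Let $D_S$ be the disc of radius $r_S=e^{-cm_S/2}$ about $t_S$. Outside it, $|\mathcal C_S|\le Cr_S$. For $M=C\ell$, define

$$\Psi=\Phi_0+\sum_{m_S\le M}\mathcal C_S.$$

This function is holomorphic and bounded by a constant $C_1\ge2$ on $D\setminus\bigcup_{m_S\le M}D_S$. Outside all the $D_S$ it differs from $\Phi$ by at most $e^{-\ell}$. The discs have total diameter $O(e^{-cL^2})$. So our interval contains a compact set $A$, disjoint from them, with $|A|\ge se^{-L}/2$ and $|\Psi|\le2e^{-\ell}$ on $A$.

Let $P$ be the Green potential in $D$ of the uniform probability measure on $A$. Then $P\le\ln(Cs/|A|)\le2L$ everywhere. Also $P\ge c$ on $I+is$, where $I$ has centre $t_0$ and length $c_0s$. The maximum principle gives

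$$\ln\frac{|\Psi(z)|}{C_1}\le-\ell\bigg[\frac{P(z)}{2L}-\sum_{m_S\le M}\frac{\ln(8s/|z-t_S|)}{\ln(8s/r_S)}\bigg],$$

because the bracket is harmonic in the remaining domain, is at most 1 on $A$, and is at most 0 on $\partial D$ and on each $\partial D_S$.

On $I+is$, the sum is $O(L^{-2}\ln L)$ by (B4). Hence $|\Phi|\le Ce^{-c\ell/L}$ there, and the mean of $-\ln|\Phi|$ is at least $cL^{2\tau b+2}$. But (B3) bounds this mean by $CL^{2\tau b+1}$, a contradiction.

It follows that $|F(\theta)|\le e^{-\ell}$ has probability at most $2e^{-L}$. In particular $F\ne0$ almost everywhere. The set $\mathcal F_X$ has $O(X^n)$ elements. Taking $L=(n+2)\ln X$ and applying the Borel–Cantelli lemma proves (3). ∎

## Appendix C: The Product Formula

From here on $\alpha$ is of bounded type. Almost every $\theta$ satisfies

$$\|2\theta+l\alpha\|\ge c(\theta)/(1+l^2)\qquad(l\in\mathbb Z).\tag{C1}$$

Any $b$ consecutive points $z_j$ of a rotation orbit are $c/b$-separated. If all have $\|z_j\|\ge\varrho$, it follows that

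$$\frac1b\sum_j\|z_j\|^{-1/2}\le C\big(1+b^{-1}\varrho^{-1/2}\big),\qquad\sum_j\|z_j\|^{-2}\le C(b^2+\varrho^{-2}).\tag{C2}$$

If $\varrho\ge cb^{-6}$, Koksma's inequality applied to the truncated logarithm also gives

$$\prod_j|2\sin\pi z_j|=e^{O(\ln^2(2+b))}.\tag{C3}$$

### C.1 A Functional Equation

Put $t(y)=t_\theta(y)=2\lambda(\cos2\pi\theta-\cos2\pi y)$ and $\omega=\mathcal E(\theta)-2\lambda\cos2\pi\theta$. With $y_j=\theta+j\alpha$, the eigenvalue equation for $\psi=\psi_\theta$ is

$$\psi(j+1)+\psi(j-1)=(t(y_j)+\omega)\psi(j).$$

Let $T_k^\pm=\prod_{l=1}^kt(y_{\pm l})$, so that $T_k^+=T_k$. By (C3), $|T_k^\pm|=\lambda^{k+o(k)}$. We seek a nonzero solution of

$$\mathcal Dv(y):=\frac{v(y+\alpha)}{t(y+\alpha)}+t(y)v(y-\alpha)-(t(y)+\omega)v(y)=0\tag{C4}$$

in the three-dimensional space $\mathcal V$ of functions

$$v(y)=b_0+\sum_\pm B_\pm\sum_{k\ge1}\frac{\psi(\mp k)}{T^\mp_{k-1}}\cot\pi(y\mp\theta+k\alpha).$$

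The factorization is inspired by Gaudin and Pasquier's treatment of the Toda chain [25]. We manipulate these series term by term with partial fractions. Exponential decay and (C1) ensure absolute convergence.

The residues of $\mathcal Dv$ at $\pm\theta-k\alpha$, $k\ge2$, cancel by the eigenvalue equation. The zeros of $t$ remove the poles at $\pm\theta$, and $\mathcal Dv$ is bounded at $\pm i\infty$. Hence

$$\mathcal Dv(y)=Q(y+\alpha)/t(y+\alpha)$$

for a trigonometric polynomial $Q$ of degree at most one. The two remaining residues give

$$Q(\pm\theta)=v(\pm\theta)-B_\pm t'(\pm\theta)\psi(0)/\pi.\tag{C5}$$

Put $\beta=B_+t'(\theta)/\pi$, $\chi(-1)=\beta\psi(-1)$ and $\chi(j)=v(y_j)/T_j$ for $j\ge0$. Then $\chi(0)=\beta\psi(0)+Q(\theta)$, and for $j\ge0$,

$$\chi(j+1)+\chi(j-1)-(t(y_j)+\omega)\chi(j)=Q(y_{j+1})/T_{j+1}.\tag{C6}$$

Multiply by $\psi(j)$ and sum by parts. The result is

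$$\sum_{j\ge0}\psi(j-1)Q(y_j)/T_j=0.\tag{C7}$$

If (C7) is a nontrivial condition on $Q$, the linear map $v\mapsto Q$ is not onto. It then has a kernel, as required.

Otherwise (C7) holds for all $Q$ of degree at most one. In that case

$$U(y)=\sum_{j\ge0}\frac{\psi(j-1)}{T_j}\cot\pi(y+y_j)=O(e^{-4\pi|\operatorname{Im}y|})$$

at $\pm i\infty$. So $v(y)=t(y)t(y-\alpha)U(y-\alpha)$ lies in $\mathcal V$, with $B_+=0$ and $B_-=1$. It has $v(y_0)=v(y_1)=0$ and $v(-\theta)=t'(-\theta)\psi(0)/\pi$. By (C5) and (C6), its $Q$ vanishes at $\theta$, $-\theta$ and $\theta+\alpha$. Thus $Q=0$.

In both cases we have a nonzero solution, and (C6) gives $\chi=\beta\psi$.

### C.2 Nondegeneracy

A nonzero solution has $v(\pm i\infty)\ne0$. Its expansion at $+i\infty$ cannot vanish identically, since the residues are recovered from vertical limits. If the expansion began with $e^{2\pi iky}$, $k\ge1$, then $t(y)[v(y-\alpha)-v(y)]$ would leave an uncancelled term of order $k-1$ in (C4). The same holds at $-i\infty$.

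For two nonzero solutions $v_1,v_2$, put $p_i=v_i/t$. By (C4),

$$\mathcal W(y)=v_1(y)v_2(-y-\alpha)-p_1(y+\alpha)p_2(-y)\tag{C8}$$

has period $\alpha$ as well as period 1. It therefore equals the nonzero constant $v_1(i\infty)v_2(-i\infty)$ in the upper half-plane, and hence at almost every real $y$.

Suppose $\beta=0$, so that $v(y_j)=0$ for all $j\ge0$. Let $v^M$ be the series truncated at $k\le M$. By (C1) and (C2), the mean of $|v^M(y_j)|^{1/2}$ over $0\le j<b$ is at most $C\sum_{k>M}k\lambda^{-k/2}$. Equidistribution gives the same bound for $\int\min(1,|v^M|^{1/2})\,dy$. Thus $v=0$ almost everywhere, contradicting (C8).

So $\beta\ne0$, and $v_\theta=v/\beta$ satisfies (8). The same argument shows that this solution is unique, so its coefficients are measurable in $\theta$.

### C.3 Copies of the Central Peak

For large $q$ in a resonant sequence and all $l\ge1$, both $\|(q+l)\alpha\|$ and $\|2\theta+(q+l)\alpha\|$ exceed $c(\theta)l^{-6}$. For $l\le q^{1/3}$ this holds because the shift $\|q\alpha\|=O(1/q)$ is negligible. For larger $l$ it holds because $q+l\le2l^3$.

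Dominated convergence in (8) now gives $T_q\psi(q+j)\to\psi(j)$ for $j=0,1$. The eigenvalue equation extends this to all $j$. With (C3), the same bounds give

$$|T_q\psi(q+j)|\le C(\theta)\lambda^{-j/2}\qquad(j\ge0).\tag{C9}$$

## Appendix D: Proof of Theorem 4

### D.1 Sine Products

Estimates of the following kind are known for Sudler products [26]. We prove the version needed. Let

$$\Sigma_b(y)=\tfrac12\sum_{l=1}^b\ln\big[4\sin^2\pi(y+l\alpha)+q^{-2}\big].$$

Then, uniformly in $y$ and along the resonant sequence,

$$|\Sigma_b'(y)|\le Cq\quad(b\le q),\qquad|\Sigma_q(y)|\le C.\tag{D1}$$

The number of the points $y+l\alpha$, $l\le b$, in an interval of length $u$ is $bu+O(\ln(2+qu))$. To see this, split the orbit into blocks whose lengths are convergent denominators. There are $O(\ln(2+qu))$ blocks longer than $1/u$, each with error at most 2 by the Denjoy–Koksma inequality. The others have total length $O(1/u)$ and contribute $O(1)$. Integration by parts gives

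$$|\Sigma_b'|\le C\int_0^{1/2}\frac{\ln(2+qu)}{(u+1/q)^2}\,du\le Cq.$$

Next, $\Sigma_q(y+b\alpha)-\Sigma_q(y)=\Sigma_b(y+q\alpha)-\Sigma_b(y)=O(1)$. The points $b\alpha$, $b\le q$, are $O(1/q)$-dense, so $\Sigma_q$ has bounded oscillation. Its mean is $O(1)$, because $\int_0^1\ln|2\sin\pi y|\,dy=0$ and the regularization adds $O(1/q)$ per term. This proves (D1).

If all the points stay at least $c/q$ from $\mathbb Z$, removing the regularization changes $\Sigma_b$ by $O(1)$, by (C2).

### D.2 The Wronskian at Distance q

Put $\vartheta=\theta+q\alpha$, $v=v_\theta$, $p=v/t_\theta$, $\hat v=v_{-\vartheta}$ and $\hat p=\hat v/t_\vartheta$. The cotangent series for $p$ and $\hat p$ also contain $k=0$. We work on the event that:

- the $k$th coefficients of these four series are at most $C\lambda^{-k}$, and their constant terms at most $C$;
- (C1) and (C9) hold at $\theta$ and $-\vartheta$ with fixed constants;
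- $\|2\theta+l\alpha\|\ge cq/(q+|l|)^2$ for all $l$;
- $|E_q-E_0|\le C/q$.

Suitable constants make its probability arbitrarily close to 1, uniformly in large $q$. For the first two conditions, note that $\vartheta$ is uniformly distributed. The third follows from a union bound. The last follows from the bounded variation of $\mathcal E$ and Markov's inequality.

For $0\le j<q$, apply (8) to both orbitals in (5), with $r=q$. This gives

$$w(j)=\frac{\Gamma(y_j)}{\Pi_j},\qquad\varphi_0(j)\varphi_q(j)=\frac{v(y_j)\hat p(-y_j)}{\Pi_j},\tag{D2}$$

where

$$\Gamma(y)=v(y)\hat v(-y-\alpha)-p(y+\alpha)\hat p(-y),\qquad\Pi_j=\prod_{l=1}^jt_\theta(y_l)\prod_{l=j+1}^{q-1}t_\vartheta(y_l).$$

The second bound in (D1) gives $|T_q|\asymp\lambda^q$, which completes Theorem 5. Now $\Pi_{q-1}=T_q/t_\theta(y_q)$, and $|t_\theta(y_q)|$ is of order $1/q$. Replacing $t_\theta$ by $t_\vartheta$ shifts the arguments of the sines by $\pm q\alpha$. The first bound in (D1) therefore gives

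$$c\,q\lambda^q\le|\Pi_j|\le C\,q\lambda^q\qquad(0\le j<q).\tag{D3}$$

In each of the four series in $\Gamma(y_j)$, the argument stays at least $c/[q(1+k)^2]$ from the $k$th poles. We use (C2) with this value of $\varrho$.

### D.3 Lower Bound

Let $\mathcal W\ne0$ be the constant (C8) for $v_\theta$ and $v_{-\theta}$. Let $\Gamma^M$ and $\mathcal W^M$ be obtained by truncating all series at $k\le M$. By (C2) and the Cauchy–Schwarz inequality, the mean of $|\Gamma-\Gamma^M|^{1/4}$ over the $y_j$ tends to zero as $M\to\infty$, uniformly in $q$. Also $\mathcal W^M\to\mathcal W$ almost everywhere.

For fixed $M$, only finitely many measurable coefficients occur, and $\|\vartheta-\theta\|\to0$. Translation is continuous in measure. Hence $\Gamma^M-\mathcal W^M\to0$ in probability, uniformly away from finitely many poles.

The $y_j$ equidistribute. So, outside an event of arbitrarily small probability, $|\Gamma(y_j)|\ge|\mathcal W|/2$ for at least half of the $j$. Equations (D2) and (D3) give $\sum_jw(j)^2\gtrsim\lambda^{-2q}/q$.

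### D.4 Upper Bound

We first show that

$$\sum_{j=0}^{q-1}|v(y_j)\hat p(-y_j)|^2\le Cq^2.\tag{D4}$$

Expand both series. Terms with at most one cotangent are covered by (C2). The others have poles at $a=\pm\theta-k\alpha$ and $a'=\pm\vartheta+k'\alpha$, with $m=k+k'\ge1$ and weight at most $C\lambda^{-m}$.

If $m\le q^{1/3}$, then $\|a-a'\|\ge cm^{-2}$. We use

$$\frac1{\|y-a\|\,\|y-a'\|}\le\frac1{\|a-a'\|}\Big(\frac1{\|y-a\|}+\frac1{\|y-a'\|}\Big).$$

By (C2), the product of the two cotangents has $\ell^2$ norm in $j$ at most $Cqm^4$. If $m>q^{1/3}$, bounding one factor by its maximum gives $Cq^2m^4\le Cqm^7$. Summing with the weights proves (D4).

Together with (6), (D2) and (D3), this gives

$$\sum_{j=0}^{q-1}|w(j)-w(j-1)|^2\le Cq^{-2}\lambda^{-2q}.$$

Cover $[0,q-1]$ by blocks of length $b=\lceil\sqrt q\,\rceil$, each site being covered at most twice. By (C2), the mean of $|\Gamma|^{1/4}$ on each block is bounded. So each block contains a site with $|w|\le C\lambda^{-q}/q$. Summing increments from that site and using the Cauchy–Schwarz inequality,

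$$\sum_{j=0}^{q-1}w(j)^2\le C(q+b^2)\,q^{-2}\lambda^{-2q}\le C\lambda^{-2q}/q.$$

For $j<0$, Eqs. (6) and (C9) give

$$|w(j)|\le Cq^{-1}\lambda^{-q}\Big(\sum_{l\le j}\varphi_0(l)^2\Big)^{1/2}.$$

These sites contribute $\lesssim\lambda^{-2q}/q^2$. The sites $j\ge q$ are treated in the same way, using orthogonality to sum (6) from the right. This proves the first relation in (7).

### D.5 Neighbouring Distances

Let $r=q+i$ and $\vartheta=\theta+r\alpha$. Then $\varphi_r(j)=\psi_{-\vartheta}(q+i-j)$. Theorem 5 and continuity of translation in measure give

$$T_q(-\vartheta)\,\varphi_r(j)\to\varphi_i(j)$$

in probability, for each fixed $j$. Every finite partial sum of $T_q(-\vartheta)^2\sum_jw(j)^2$ therefore converges to the corresponding partial sum of $\tilde\Delta_i^{(1)}$.

Finally, $\tilde\Delta_i^{(1)}>0$. Otherwise (6) would give $\varphi_0\varphi_i\equiv0$. The nonzero vectors $(\varphi_0(j),\varphi_0(j+1))$ and $(\varphi_i(j),\varphi_i(j+1))$ would then be both parallel and orthogonal. Since $|T_q(-\vartheta)|\asymp\lambda^q$, the second relation in (7) follows. ∎
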